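\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\inend}{\mathcal{E}\mathit{nd}}
\newcommand{\inext}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
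\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Instanton sheaves of higher charge on the quadric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comaschi and Jardim proved that the moduli space of rank 2 instanton sheaves of charge 2 on a smooth quadric threefold is smooth, irreducible and of the expected dimension. We determine all the charges for which each of these properties holds: the moduli space in charge $n$ is smooth exactly when $n\le3$, irreducible exactly when $n\le4$, and of dimension $6n-6$ exactly when $n\le5$. In charge 5 it is connected and has two components. Along the way we show that the moduli spaces of instanton bundles of charges 4 and 5 are smooth and irreducible. Finally, we prove that the moduli space of all rank 2 semistable sheaves with Chern classes $(-1,3,0)$ is connected and has exactly four irreducible components.
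\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Instanton bundles on $\PP^3$ came to algebraic geometry from gauge theory, through the construction of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM}. The notion was later extended to torsion free sheaves \cite{J} and to Fano threefolds of Picard rank one \cite{F,K}, and Comaschi and Jardim \cite{CJ} combined the two extensions. On a smooth quadric threefold $X$, a rank 2 \emph{instanton sheaf} of charge $n\ge1$ is a $\mu$-semistable sheaf $E$ with $c_1(E)=-1$, $c_2(E)=n$ and $H^1(E(-1))=H^2(E(-1))=0$. These sheaves form an open subscheme $\call(n)$ of the Gieseker--Maruyama space $\calm_X(2;-1,n,0)$, of expected dimension $6n-6$. The locally free ones form an open subscheme $\cali(n)\subset\call(n)$.

The spaces $\cali(2)$ and $\cali(3)$ were described by Ottaviani and Szurek \cite{OS}. Faenzi \cite{F} found a generically smooth component of $\cali(n)$ for every $n$, and raised the question of smoothness and irreducibility. Comaschi and Jardim proved that $\call(2)$ is smooth and irreducible of dimension 6, with locally free general member, and that $\calm_X(2;-1,2,0)$ is connected with two components \cite[Sections 5 and 6]{CJ}. Since then, Tikhomirov and Vassiliev \cite{TV} have described the moduli spaces of rank 2 sheaves on $X$ with maximal $c_3$, and Comaschi and Faenzi \cite{CF} have studied a main component in higher rank. On $\PP^3$, the components of the moduli space of instanton sheaves of charge at most 4 are listed in \cite{JMaT}.

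Our main result, Theorem \ref{main}, gives the exact range of validity of each part of the theorem of Comaschi and Jardim on $\call(2)$:
\begin{itemize}
\item $\call(n)$ is smooth if and only if $n\le3$;
\item $\call(n)$ is irreducible if and only if $n\le4$, and this is also the range in which every instanton sheaf is a limit of instanton bundles;
\item $\call(n)$ has dimension $6n-6$ if and only if $n\le5$.
\end{itemize}
It also describes the first reducible case, $\call(5)$. The proof requires two new cases of Faenzi's question, which are settled in Theorem \ref{bundles}: $\cali(4)$ and $\cali(5)$ are smooth and irreducible. We then extend the description of the full Gieseker--Maruyama space to charge 3. By Theorem \ref{gieseker}, $\calm_X(2;-1,3,0)$ is connected and has exactly four components, of dimensions 12, 13, 16 and 20. We do not decide whether $\call(n)$ is connected, or whether $\cali(n)$ is irreducible, for $n\ge6$.

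The paper is arranged as follows. Section \ref{sec:background} collects notation and known results. In Section \ref{sec:bundles} we treat instanton bundles by attaching a quadratic form to each obstruction class and studying its rank, as Katsylo and Ottaviani did on $\PP^3$ \cite{KO}. Irreducibility then follows from the classical Gauss sum count of the zeros of a system of quadrics, cf.\ \cite{Birch}.

Section \ref{sec:rank0} bounds the dimension of families of rank 0 instanton sheaves of degree at most 4; for the related space of sheaves with Hilbert polynomial $4t+1$, see \cite{CL}. Theorem \ref{main} is proved in Section \ref{sec:sheaves}. The extra components found there come from curves of positive genus, and are modelled on those discovered on $\PP^3$ in \cite{JMT,JMaT}. Section \ref{sec:moduli} is devoted to $\calm_X(2;-1,3,0)$. Its components also have precedents on $\PP^3$, see \cite{IT,AJT,ABJR}.

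\section{Background and notation}\label{sec:background}

\subsection{Sheaves on the quadric threefold}

We work over $\C$. Let $\cals$ be the spinor bundle on $X\subset\PP^4$, with $c_1(\cals)=-1$, and put $U=H^0(\cals^\vee)$. The space $U$ is symplectic of dimension 4, with invariant bivector $\omega\in\Lambda^2U$. The quadric $X$ is the Lagrangian Grassmannian of $U^*$, with tautological subbundle $\cals$, and
$$V:=H^0(\OO_X(1))=\Lambda^2U/\langle\omega\rangle .$$
Both $V$ and $V^*\subset\Lambda^2U^*$ carry invariant quadratic forms. An element of $V^*$ is isotropic exactly when it is degenerate as a skew form on $U$.

The bundle $\cals$ is exceptional and has no intermediate cohomology, $\cals^\vee=\cals(1)$ is globally generated, and $\Sym^2\cals=\Omega_X$. Lines $\ell\subset X$ correspond to points $[u]\in\PP(U^*)$. We have $\cals|_\ell\simeq N_\ell^\vee\simeq\OO_\ell\oplus\OO_\ell(-1)$, and the trivial summand of $\cals|_\ell$ is spanned by $u$. More generally, the normal bundle of a smooth rational curve of degree $d$ is globally generated of degree $3d-2$, so these curves move in smooth families of dimension $3d$. Every plane section of $X$ is a conic, and every hyperplane section is smooth or a cone over a smooth conic.

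Write $\calm(n,c)=\calm_X(2;-1,n,c)$. All sheaves $E$ in this space are $\mu$-stable, and
\begin{equation}\label{RR}
\chi(E(t))=\tfrac13(t+1)(2t^2+4t+3-3n)+\tfrac c2 .
\end{equation}
Moreover $\Ext^3(E,E)=0$ and $\chi(E,E)=7-6n$, so that
\begin{equation}\label{expected}
\ext^1(E,E)-\ext^2(E,E)=6n-6.
\end{equation}
By \cite[Proposition 2.A.11]{HL}, every component of $\calm(n,c)$ has dimension at least $6n-6$, and $\calm(n,c)$ is a local complete intersection wherever it has this dimension.

\subsection{Instanton sheaves}

A \emph{rank 0 instanton} is a 1-dimensional sheaf $T$ with $H^0(T(-1))=H^1(T(-1))=0$. Such a sheaf is pure and 0-regular, and $\chi(T(t))=d(t+1)$, where $d$ is its \emph{degree}. Together with the zero sheaf, rank 0 instantons form an abelian category of finite length, whose simple objects are the stable ones. The dimension of a family of rank 0 instantons will always be its dimension as a stack, that is, automorphisms are subtracted. All other instanton sheaves in this paper have rank 2.

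\begin{theorem}[{\cite[Sections 4.2 and 5.1]{CJ}}]\label{CJ}
If $E\in\call(n)$ is not locally free, there is an exact sequence
\begin{equation}\label{et}
0\longrightarrow E\longrightarrow F\longrightarrow T\longrightarrow0,
\end{equation}
where $F=E^{\vee\vee}\in\cali(n-d)$ and $T$ is a rank 0 instanton of degree $d$, with $1\le d<n$. Moreover $\call(1)=\{\cals\}$.
\end{theorem}

Conversely, the kernel of an epimorphism from an instanton sheaf to a rank 0 instanton is an instanton sheaf.

Let $n\ge2$, and let $J$ be a vector space of dimension $m:=n-1$. Define a commutative product on $J\otimes U$, with values in $\Lambda^2J\otimes V$, by $(j\otimes u)(j'\otimes u')=(j\wedge j')\otimes(u\wedge u')$, and set
$$\calq_n=\{A=(a_1,\dots,a_n)\in(J\otimes U)^n\mid a_1^2+\dots+a_n^2=0\}.$$

\begin{theorem}[{\cite[Theorems A and B]{F}}]\label{Faenzi}
The space $\cali(n)$ is not empty. It is the geometric quotient of the open subset of $\calq_n$ where $A:\cals^{\oplus n}\to J\otimes\OO_X$ is surjective, the bundle attached to $A$ being the cohomology of the monad
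\begin{equation}\label{monad}
J^*\otimes\OO_X(-1)\xrightarrow{\ A^t\ }\cals^{\oplus n}\xrightarrow{\ A\ }J\otimes\OO_X .
\end{equation}
\end{theorem}

\section{Instanton bundles of charge at most 5}\label{sec:bundles}

The goal of this section is the following statement, which is known for $n\le3$.

\begin{theorem}\label{bundles}
Let $n\le5$. Then $\Ext^2(E,E)=0$ for every $E\in\cali(n)$, and $\cali(n)$ is smooth and irreducible of dimension $6n-6$.
\end{theorem}

The case $n=1$ is clear, so we assume $1\le m\le4$.

\subsection{A family of quadratic forms}

We view an element $\xi$ of $\Xi:=(\Lambda^2J\otimes V)^*$ as a linear map $V\to\Lambda^2J^*$. It defines a symmetric bilinear form $\hat\xi(a,b)=\xi(ab)$ on $J\otimes U$, which is zero only if $\xi=0$. Let $D_r\subset\Xi$ be the locus where $\hat\xi$ has rank $r$.

\begin{lemma}\label{ranks}
Let $m\le4$.
\begin{enumerate}
\item $\dim D_r<r(m+1)/2$ for every $r\ge1$.
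\item If $\xi:V\to\Lambda^2J^*$ is injective, then $m=4$ and $\rk\hat\xi\ge12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide $\Xi\setminus\{0\}$ into three parts, and prove both claims on each of them.

\emph{Case 1: all the skew forms in $R:=\xi(V)$ have rank at most 2.} This always happens if $m\le3$. A linear space of decomposable bivectors lies either in $\Lambda^2P$, for a subspace $P\subset J^*$ of dimension 3, or in $\lambda\wedge J^*$, for some $\lambda\in J^*$. Hence $\dim R\le3$, and $\xi$ is not injective. These $\xi$ form a set of dimension $5$, $15$, $18$ for $m=2,3,4$ respectively. This is less than $4(m+1)$, so (1) holds for $r\ge8$.

Suppose that $r<8$. For all $j,j'\in J$ the vector $\xi^t(j\wedge j')\in V^*$ is isotropic, since otherwise $\hat\xi$ would be nondegenerate on $\langle j,j'\rangle\otimes U$. Every linear form on $R$ is given by some $j\wedge j'$. So the image of $\xi^t$ is totally isotropic, and $\dim R\le2$. If $\dim R=1$, then $r=4$, and these $\xi$ depend on $2(m-2)+4=2m$ parameters. If $\dim R=2$, then
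$$\xi=(\lambda\wedge\lambda_1)\otimes(e\wedge e_1)+(\lambda\wedge\lambda_2)\otimes(e\wedge e_2),$$
with $\lambda,\lambda_1,\lambda_2\in J^*$ independent and $e,e_1,e_2\in U^*$ independent. Here $r=6$. The choices of $R$, of the isotropic plane, and of a duality between them give $(3m-7)+3+4=3m$ parameters. In both situations (1) holds.

In the remaining cases $m=4$, $\dim\Xi=30$, and $v\mapsto\operatorname{Pf}\xi(v)$ is a nonzero quadratic form on $V$. We must show that $\dim D_r<5r/2$.

\emph{Case 2: this form is proportional to the invariant form.} By Witt's theorem we can identify $J^*$ with $U$ so that $\xi$ is a multiple of the inclusion $V\simeq\omega^\perp\subset\Lambda^2U$. Then $\hat\xi$ corresponds to a multiple of the operator $\sum_{i=1}^5\gamma_i\otimes\gamma_i$ on $U\otimes U$, where the $\gamma_i$ are the anticommuting involutions given by Clifford multiplication with an orthonormal basis of $V$. A sum of five commuting involutions has odd integer eigenvalues. Thus $r=16$, and both claims hold.

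\emph{Case 3: $\xi(v)$ is nondegenerate for some isotropic $v\in V$.} For fixed $v$ this is an open condition, so we may fix $v$. Choose a basis of $U$ with $v=u_1\wedge u_2$ and $\omega=u_1\wedge u_3+u_2\wedge u_4$. Then $\hat\xi$ is the block matrix with blocks $\xi_{ij}=\xi(u_i\wedge u_j)$, and $\xi_{24}=-\xi_{13}$.

Let $B_0,B_1,B_2,B_3$ be the products of $\xi_{12}^{-1}$ with $\xi_{13},\xi_{14},\xi_{23},\xi_{34}$. They are self-adjoint operators on the symplectic space $(J,\xi_{12})$. The self-adjoint operators form a space $\C\cdot1\oplus V'$, where $V'$ consists of the traceless ones and has dimension 5. A nonzero self-adjoint operator has rank at least 2. There is a nondegenerate symmetric form on $V'$ with $xy+yx=2(x,y)$, and hence
\begin{equation}\label{gram}
[x,y]^2=4\big((x,y)^2-(x,x)(y,y)\big)\qquad(x,y\in V').
\end{equation}
Taking the Schur complement of the first $8\times8$ block, we find $\rk\hat\xi=8+\rk\Psi$, where
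$$\Psi=\begin{pmatrix}[B_2,B_0]&Z+\frac12[B_2,B_1]\\[2pt]-Z+\frac12[B_2,B_1]&[B_1,B_0]\end{pmatrix},\qquad Z=B_3+B_0^2+\tfrac12(B_1B_2+B_2B_1).$$
For fixed $\xi_{12}$ we use $B=(B_0,B_1,B_2)$ and $Z$ as coordinates, and we write $b_i,z\in V'$ for the traceless parts of $B_i,Z$. Changing $Z$ alone changes $\Psi$ by a matrix of rank at least 4. We obtain the following bounds.
\begin{itemize}
\item The general $\Psi$ is invertible, as $B=0$, $Z=1$ shows. This gives (1) for $r\ge12$.
\item The locus $\rk\Psi\le3$ is stable under $(B,Z)\mapsto(tB,t^2Z)$, so all its components contain the origin. It meets the 6-dimensional space $B=0$ only at the origin. So it has codimension at least 6, and $D_{10},D_{11}$ have dimension at most 24.
\item If $\rk\Psi\le1$, then $Z$ is determined by $B$, and $[b_2,b_0]$ and $[b_1,b_0]$ are singular. By \eqref{gram} this is a condition of codimension 2 on $B$. So $D_9$ has dimension at most 22.
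\item If $\Psi=0$, then $Z=0$ and the $b_i$ commute, hence span at most a line. So $D_8$ has dimension at most $30-6-8=16$.
\end{itemize}
This proves (1).

Now let $\xi$ be injective. Since $Z-B_3\in\langle1,B_0,B_1,B_2\rangle$, the space $P=\langle b_0,b_1,b_2\rangle$ has dimension 3 and does not contain $z$. Suppose that $P^\perp$ is spanned by isotropic vectors, and choose an isotropic $w\in P^\perp$ with $(w,z)\ne0$. Then $w^2=0$, $w$ commutes with every $[b_i,b_j]$, and $wZw=2(w,z)w$. Therefore
$$\begin{pmatrix}w&0\\0&w\end{pmatrix}\Psi\begin{pmatrix}w&0\\0&w\end{pmatrix}=2(w,z)\begin{pmatrix}0&w\\-w&0\end{pmatrix},$$
and $\rk\Psi\ge4$.

Otherwise the form on $P^\perp$ has rank one, so the radical of $P$ is a line. Act by $SL_2$ on $\langle u_1,u_2\rangle$ and dually on $\langle u_3,u_4\rangle$. The plane $\langle b_0,b_2\rangle$ then runs through the tangent lines of a smooth conic in $\PP(P)$, so we may assume that it does not contain the radical. It is then nondegenerate, and $[B_2,B_0]$ is invertible by \eqref{gram}. Again $\rk\Psi\ge4$, which proves (2).
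\end{proof}

\subsection{Smoothness and irreducibility}

\begin{proposition}
If $2\le n\le5$ and $E\in\cali(n)$, then $\Ext^2(E,E)=0$.
\end{proposition}

\begin{proof}
The symmetric square of \eqref{monad}, twisted by $\OO_X(1)$, is a complex in degrees $-2,\dots,2$ whose only cohomology sheaf is $\inend_0E=\Sym^2E\otimes\OO_X(1)$. Its terms are sums of copies of $\OO_X(-1)$, $\cals$, $\OO_X$, $\Omega_X(1)$, $\cals(1)$ and $\OO_X(1)$. These bundles have no higher cohomology, either on $X$ or on a hyperplane section $Y=\{h=0\}$. On global sections, the last differential is
$$(J\otimes U)^n\longrightarrow\Lambda^2J\otimes V,\qquad(c_1,\dots,c_n)\longmapsto\textstyle\sum a_ic_i .$$
On $Y$ it is the same map with $V$ replaced by $V/\langle h\rangle$. Hence
$$\Ext^2(E,E)^*=\{\xi\in\Xi\mid a_1,\dots,a_n\in\ker\hat\xi\},$$
and the subspace where $\xi(h)=0$ is $H^2(Y,\inend_0E|_Y)^*=H^0(Y,\inend_0E|_Y(-2))$.

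We claim that this subspace is zero. A nonzero map $f:E|_Y\to E|_Y(-2)$ has zero trace and determinant, so $f^2=0$. Its kernel $L$ is reflexive of rank one, and $f$ induces a nonzero map $E|_Y/L\to L(-2)$. So $2L-H$ is an effective class, where $H$ is the hyperplane class. The class group of $Y$ is free on the classes of lines, and the effective classes are their nonnegative combinations. Thus $L$ is effective and $H^0(E|_Y)\ne0$. This contradicts $H^0(E)=H^1(E(-1))=0$.

A nonzero $\xi\in\Ext^2(E,E)^*$ is therefore injective on $V$. By Lemma \ref{ranks}, $n=5$ and $\dim\ker\hat\xi\le4$, so $a_1,\dots,a_5$ are linearly dependent. A linear relation among them gives a map $\cals\to E$, which is nonzero because $\Hom(\cals,\OO_X(-1))=0$. By stability it is an isomorphism, which is absurd.
\end{proof}

\begin{proposition}
If $2\le n\le5$, then $\calq_n$ is irreducible.
\end{proposition}

\begin{proof}
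The scheme $\calq_n$ is cut out by $c=\dim\Xi$ equations in an affine space of dimension $N=4mn$, and everything is defined over $\mathbb Z[\frac12]$. For a large prime $p$, reduction modulo $p$ preserves the dimensions of the $D_r$ and the number of geometric components of $\calq_n$. Let $q$ be a power of $p$, and let $\psi$ be a nontrivial additive character of $\FF_q$. Then
$$\#\calq_n(\FF_q)=q^{-c}\sum_{\xi\in\Xi(\FF_q)}\Big(\sum_{a\in\FF_q^{4m}}\psi\big(\hat\xi(a,a)\big)\Big)^n .$$
For $\xi\in D_r$ the inner Gauss sum has absolute value $q^{4m-r/2}$. The term $\xi=0$ contributes $q^{N-c}$, and Lemma \ref{ranks} gives
$$\big|\#\calq_n(\FF_q)-q^{N-c}\big|\le q^{N-c}\sum_{r\ge1}\#D_r(\FF_q)\,q^{-rn/2}=O(q^{N-c-1/2}).$$
By the Lang--Weil estimate \cite{LW}, the reduction of $\calq_n$ has dimension $N-c$ and has exactly one geometric component of this dimension. No component can have smaller dimension.
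\end{proof}

Together with Theorem \ref{Faenzi} and \eqref{expected}, these two propositions prove Theorem \ref{bundles}.

\section{Rank 0 instanton sheaves}\label{sec:rank0}

\subsection{Stable sheaves of degree at most 4}

\begin{lemma}\label{stable}
Let $T$ be a stable rank 0 instanton of degree $d\le4$. Then either $T$ is the line bundle of degree $d-1$ on a smooth rational curve of degree $d$, or $d=4$ and $T$ is an $\OO_Y$-module for some hyperplane section $Y$.
\end{lemma}

\begin{proof}
Let $C$ be the curve defined by the annihilator of $T$. Since $\OO_C\subset\inend\,T$, it is Cohen--Macaulay and $h^0(\OO_C)=1$. At a generic point $\eta$ of $C$, the ring $\OO_{C,\eta}$ is generated over a coefficient field by two commuting endomorphisms of $T_\eta$. By Gerstenhaber's theorem \cite{G}, its dimension is at most that of $T_\eta$. Hence $\deg C\le d$. Put $g=h^1(\OO_C)$.

Suppose that $g>0$. Choose a pencil of linear forms, no member of which vanishes on a component of $C$. Every member gives a surjection $H^1(\OO_C)\to H^1(\OO_C(1))$. They cannot all be bijective, since the determinant would have a root. So $h^1(\OO_C(1))<g$, and Riemann--Roch gives $h^0(\OO_C(1))\le\deg C\le d$. Thus $C$ lies in a hyperplane. If $d\le3$, it lies in a plane, hence in a conic, and this contradicts $g>0$.

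Suppose that $g=0$. We use an argument from the theory of flops, cf.\ \cite{VdB,BB}. Let $\cala$ be the abelian category of coherent $\OO_C$-modules without cohomology; $T(-1)$ is a simple object of $\cala$. Let $D$ be a component of $C_{\rm red}$. It is smooth and rational, because $H^1(\OO_D)=0$. Let $L$ be the line bundle of an effective Cartier divisor on $C$ which has degree 1 on $D$ and misses the other components. Since $g=0$, it is globally generated. The bundle $K=\ker(H^0(L)\otimes\OO_C\to L)$ lies in $\cala$, and $K^\vee$ is globally generated. For $G\in\cala$ we get $H^1(K^\vee\otimes G)=0$, and $\hom(K,G)=-\chi(L^{-1}\otimes G)$ is the multiplicity of $G$ along $D$. So $K$ is projective in $\cala$, and it maps onto both simple objects $T(-1)$ and $\OO_{\PP^1}(-1)$, the latter being supported on $D$.

If $K$ were decomposable, one summand $K'$ would have degree zero on every component, since $K^\vee$ is globally generated with determinant $L$. Then $\chi(K')=\rk K'\ne0$, which is impossible in $\cala$. An indecomposable projective object has only one simple quotient. Hence $T(-1)\simeq\OO_{\PP^1}(-1)$.
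\end{proof}

\subsection{Sheaves on hyperplane sections}

For $a+b=d$, let $\calt_{a,b}$ be the family of cokernels of injective maps
$$\OO_Y(-1,0)^{\oplus a}\oplus\OO_Y(0,-1)^{\oplus b}\longrightarrow\OO_Y^{\oplus d},$$
where $Y$ runs over the smooth hyperplane sections with an ordering of their rulings. These cokernels are rank 0 instantons of degree $d$. The family is irreducible, since a ruling is the same as a non-isotropic line in $\PP(U^*)$. If $a,b\ge1$, Bertini's theorem shows that its general member is a line bundle on a smooth connected curve of bidegree $(a,b)$.

\begin{lemma}\label{surface}
If $a,b\ge2$, then $\dim\calt_{a,b}=2ab+4$. The rank 0 instantons of degree 4 which are modules over a hyperplane section, but do not belong to $\calt_{2,2}$, form a family of dimension at most 11.
\end{lemma}

\begin{proof}
Let $T$ be a rank 0 instanton of degree $d$ on a hyperplane section $Y$, and let $K=\ker(H^0(T)\otimes\OO_Y\to T)$. Both $K$ and $K(-1)$ have no cohomology, so $K(1)$ is an Ulrich sheaf of rank $d$. In particular $\hom(K,\OO_Y)=h^2(K(-2))=2d$.

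An Ulrich sheaf of rank $d$ on $Y$ is given by a linear matrix factorization of size $2d$ of the equation of $Y$ in $\PP^3$, that is, by a module of dimension $2d$ over the even Clifford algebra \cite{BH}. This algebra is $M_2(R)$, where $R=\C\times\C$ if $Y$ is smooth and $R=\C[\epsilon]/(\epsilon^2)$ if $Y$ is a cone. So $K$ corresponds to an $R$-module of dimension $d$. There are finitely many of these, and for each of them $\dim\End K=a^2+b^2$ with $a+b=d$. If $Y$ is smooth, the corresponding sheaves are $K=\OO_Y(-1,0)^{\oplus a}\oplus\OO_Y(0,-1)^{\oplus b}$.

The sheaves $T$ with given $Y$ and $K$ form the quotient of an open subset of $\Hom(K,\OO_Y^{\oplus d})$ by $\operatorname{Aut}K\times GL_d$. It has dimension $2d^2-(a^2+b^2)-d^2=2ab$. Smooth sections depend on 4 parameters and cones on 3. If $a,b\ge2$, the general member of $\calt_{a,b}$ determines $Y$. Both claims follow.
\end{proof}

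\subsection{A dimension estimate}

\begin{proposition}\label{dimT}
For $d\le4$, the rank 0 instantons of degree $d$ outside $\calt_{2,2}$ form a family of dimension at most $3d-1$. The non-stable ones of degree 2 form a family of dimension at most 4.
\end{proposition}

\begin{proof}
For stable sheaves this follows from Lemmas \ref{stable} and \ref{surface}. Sheaves with disconnected support are direct sums, and by induction they form a family of dimension at most $3d-2$. So let $T$ have connected support and Jordan--H\"older factors $T_1,\dots,T_s$, with $s\ge2$. By Lemma \ref{stable}, $T_i$ is determined by its support, a smooth rational curve $C_i$.

For rank 0 instantons $T',T''$ we have $\chi(T',T'')=0$ and $\Ext^3(T',T'')=\Hom(T'',T'(-3))^*=0$. So the stack of extensions of $T'$ by $T''$ has dimension
$$e(T',T''):=\ext^1(T',T'')-\hom(T',T'')=\ext^2(T',T''),$$
which is subadditive in each argument. Put $e_{ij}=e(T_i,T_j)$. A local Koszul computation shows that $e_{ij}$ is the length of $C_i\cap C_j$ if $C_i\ne C_j$. If $C_i=C_j$, then $e_{ij}=h^0(N_{C_i})-1=3\deg C_i-1$. When $(C_1,\dots,C_s)$ moves in a family of dimension $\delta$, the sheaves $T$ form a family of dimension at most
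\begin{equation}\label{count}
\delta-s+\max\textstyle\sum_{i<j}e_{ij}.
\end{equation}

Suppose that all the $C_i$ are lines, and that $t$ of them are distinct. Their union is connected, so $\delta\le2t+1$. We have $e_{ij}\le1$ for distinct lines and $e_{ij}=2$ for equal lines. So \eqref{count} is at most $2t+1-d+\binom d2+\binom{d-t+1}2$. For $t=1,\dots,d$, the values of this expression are $3,4$ when $d=2$; they are $6,6,7$ when $d=3$; and they are $11,10,10,11$ when $d=4$.

Otherwise the degrees of the $C_i$ are $(2,1)$, $(2,1,1)$, $(2,2)$ or $(3,1)$. A line meets a smooth conic in length at most 1, since plane sections of $X$ are conics. Two distinct smooth conics meet in length at most 2, and so do a line and a twisted cubic. Hence, if the $C_i$ are distinct, then $\sum e_{ij}\le s$. General translates of the $C_i$ are disjoint, so $\delta\le3d-1$, and \eqref{count} is at most $3d-1$. If two of the curves coincide, \eqref{count} is at most $9-3+4=10$ for degrees $(2,1,1)$, and at most $6-2+5=9$ for degrees $(2,2)$.
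\end{proof}

\section{Instanton sheaves of arbitrary charge}\label{sec:sheaves}

For $a,b\ge2$, let $\cale_{a,b}\subset\call(a+b+1)$ be the set of kernels of epimorphisms $\cals\to T$ with $T\in\calt_{a,b}$. We now come to the main result.

\begin{theorem}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item $\call(n)$ is smooth if and only if $n\le3$.
\item If $n\le4$, then $\call(n)$ is irreducible and $\cali(n)$ is dense in it. If $n\ge5$, then $\call(n)$ is reducible and has a component without locally free members.
\item If $n\le5$, then $\call(n)$ is a reduced local complete intersection of dimension $6n-6$. If $n\ge6$, then
$$\dim\call(n)\ge\lfloor(n-1)^2/2\rfloor+3n+1>6n-6 .$$
\item $\call(5)$ is connected and has exactly two irreducible components, the closures of $\cali(5)$ and of $\cale_{2,2}$.
\end{enumerate}
\end{theorem}

\subsection{Elementary transformations}

Consider a sequence \eqref{et} in which $F$ is an instanton bundle and $T$ is a rank 0 instanton of degree $d$. Then $\hom(F,T)=3d+h^1(F^\vee\otimes T)$. The sheaf $E$ determines the epimorphism $F\to T$ up to isomorphism. So if $F$ and $T$ move in families of dimensions $\delta_F$ and $\delta_T$, and $h^1(F^\vee\otimes T)$ is constant, the sheaves $E$ form a subset of $\call(n)$ of dimension at most
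\begin{equation}\label{triples}
\delta_F+\delta_T+3d+h^1(F^\vee\otimes T).
\end{equation}
Equality holds if the general pair $(F,T)$ admits an epimorphism.

\begin{lemma}\label{vanishing}
We have $H^1(F^\vee\otimes T)=0$ if $F$ has charge at most 2, or if $T$ is a quotient of $F$ and is a line bundle on a smooth rational curve.
\end{lemma}

\begin{proof}
If $F=\cals$, then $F^\vee\otimes T$ is a quotient of $T^{\oplus4}$, and $H^1(T)=0$. If $F$ has charge 2, the two components of $A$ in \eqref{monad} map $\cals$ onto the ideals of two disjoint lines. So $H^0(\cals(1))^{\oplus2}\to V$ is onto. Since $T$ is 0-regular, $H^0(\cals(1)\otimes T)^{\oplus2}\to H^0(T(1))$ is onto as well. Hence $H^1(\ker A\otimes T(1))=0$, and $F^\vee\otimes T$ is a quotient of $\ker A\otimes T(1)$. In the last case, $F^\vee\otimes T$ is an extension of $T^{\otimes2}(1)$ by the structure sheaf of the curve.
\end{proof}

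\begin{lemma}\label{obstruction}
Suppose that $\Ext^2(F,F)=H^1(F^\vee\otimes T)=0$. Then
$$\Ext^2(E,E)\simeq\Hom(E,T(-3))^* .$$
This space vanishes if $T$ is a direct sum of sheaves with disjoint supports, each of which is a line bundle on a smooth rational curve or a general member of $\calt_{2,2}$.
\end{lemma}

\begin{proof}
The hypotheses give $\Ext^2(F,E)=0$, and stability gives $\Ext^3(F,E)=0$. Hence $\Ext^2(E,E)\simeq\Ext^3(T,E)$, and Serre duality gives the formula.

Let $L$ be one of the summands of $T$, supported on $C$. Restricting \eqref{et} to $C$, we get
\begin{equation}\label{restriction}
0\longrightarrow N_C^\vee\otimes L\longrightarrow E|_C\longrightarrow L^{-1}(-1)\longrightarrow0 .
\end{equation}
If $C$ is rational of degree $e$, the outer terms are sums of line bundles of degree at least $1-2e$, while $L(-3)$ has degree $-1-2e$. If $L$ is general in $\calt_{2,2}$, then $C$ is an elliptic quartic and $N_C^\vee=\OO_C(-1)\oplus\OO_C(-2)$. Moreover $L(-1)$ has degree zero and is not 2-torsion, since $\dim\calt_{2,2}=12$ while the curves depend on only 12 parameters. In both cases the outer terms of \eqref{restriction} have no nonzero map to $L(-3)$.
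\end{proof}

We will use the following remark several times. Since $\cals^\vee\otimes T$ is globally generated, a general map $\cals\to T$ is surjective as soon as the fibres of $T$ have dimension at most 1, except at finitely many points where they have dimension 2. By Lemma \ref{vanishing}, such an epimorphism extends along any deformation of $T$. In particular $\cale_{a,b}$ is nonempty and irreducible, and Lemma \ref{surface} and \eqref{triples} give
\begin{equation}\label{dimE}
\dim\cale_{a,b}=2ab+3(a+b)+4 .
\end{equation}

\subsection{Irreducible components}

\begin{proposition}\label{boundary}
For $n\le5$, the non locally free sheaves of $\call(n)$ outside $\cale_{2,2}$ form a set of dimension at most $6n-7$.
\end{proposition}

\begin{proof}
Write such a sheaf as in Theorem \ref{CJ}. Then $T\notin\calt_{2,2}$, because $d=4$ forces $F=\cals$. By Theorem \ref{bundles} and Proposition \ref{dimT} we have $\delta_F\le6(n-d)-6$ and $\delta_T\le3d-1$. If $H^1(F^\vee\otimes T)=0$, then \eqref{triples} is at most $6n-7$.

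By Lemmas \ref{stable} and \ref{vanishing}, the only remaining case is that $n=5$, $F$ has charge 3, and $T$ is an extension of $\OO_{\ell_1}$ by $\OO_{\ell_2}$ for two lines $\ell_1,\ell_2$. Lemma \ref{vanishing} gives $H^1(F^\vee|_{\ell_1})=0$. The monad \eqref{monad} gives $h^1(F|_{\ell_2})\le2$, so $F|_{\ell_2}=\OO_{\ell_2}(j)\oplus\OO_{\ell_2}(-1-j)$ with $0\le j\le2$. Thus $h^1(F^\vee\otimes T)\le1$. Here $\delta_T\le4$, so \eqref{triples} is at most $12+4+6+1=23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (2), (3) and (4)]
Every component of $\call(n)$ has dimension at least $6n-6$. By Theorem \ref{bundles} and Proposition \ref{boundary}, for $n\le4$ the only component is the closure of $\cali(n)$. For $n=5$ there is exactly one more, the closure of $\cale_{2,2}$, which has dimension 24 by \eqref{dimE}. So for $n\le5$ the scheme $\call(n)$ has the expected dimension and is a local complete intersection. It is generically smooth by Theorem \ref{bundles} and Lemma \ref{obstruction}, hence reduced. For $n\ge6$, formula \eqref{dimE} with $a+b=n-1$ and $|a-b|\le1$ gives the inequality in (3).

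Let $n\ge5$. Let $F_0$ be the kernel of an epimorphism from $\cals$ to the structure sheaf of $n-5$ disjoint lines. Let $T_0\in\calt_{2,2}$ be general, and let $E_0$ be the kernel of an epimorphism $F_0\to T_0$. By Lemma \ref{obstruction}, $F_0$ and $E_0$ are smooth points of $\call(n-4)$ and $\call(n)$, at which these spaces have the expected dimension. For $(F,T)$ near $(F_0,T_0)$ in $\call(n-4)\times\calt_{2,2}$, the sheaf $F$ is locally free along the support of $T$, and $\hom(F,T)=12$. The kernel of an epimorphism $F\to T$ determines that epimorphism up to finitely many choices, since $T$ is the part of its double dual quotient lying on one connected component of the support. These kernels therefore form a family through $E_0$ of dimension $(6n-30)+12+12=6n-6$. So the component through $E_0$ has no locally free members. As $\cali(n)\ne\emptyset$, this proves (2).

It remains to see that the two components of $\call(5)$ meet. Let $T_1,T_2$ be the line bundles of degree one on two distinct smooth conics in a smooth hyperplane section. Then $T_1\oplus T_2\in\calt_{2,2}$, and the kernel $E$ of a general map $\cals\to T_1\oplus T_2$ lies in $\cale_{2,2}$. Moving the second conic by automorphisms of $X$, we exhibit $E$ as a limit of sheaves $E'$ for which the two conics are disjoint.

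Consider the singular scheme of a rank 2 sheaf, defined by its second Fitting ideal; its formation commutes with base change. For $E'$ it is the reduced union of the two disjoint conics. For a general member of $\cale_{2,2}$ it is an elliptic quartic. So for every sheaf in the closure of $\cale_{2,2}$ it contains a connected curve of degree 4. Hence $E'$ is not in this closure. It follows that $E'$, and therefore $E$, lies in the closure of $\cali(5)$.
\end{proof}

\subsection{Singular points}

The next two propositions prove part (1) of Theorem \ref{main}.

\begin{proposition}
If $n\le3$, then $\Ext^2(E,E)=0$ for every $E\in\call(n)$.
\end{proposition}

\begin{proof}
By Theorem \ref{bundles} and Lemmas \ref{stable}, \ref{vanishing} and \ref{obstruction}, we may assume that $E^{\vee\vee}=\cals$ and that $T$ is an extension of $\OO_{\ell_1}$ by $\OO_{\ell_2}$. It suffices to show that $\Hom(E,\OO_\ell(-3))=0$ for $\ell\in\{\ell_1,\ell_2\}$. Put $E_1=\ker(\cals\to\OO_{\ell_1})$, so that $E=\ker(E_1\to\OO_{\ell_2})$. Let $G$ be $E_1|_\ell$ modulo torsion.

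If $\ell=\ell_1$, then $G=\OO_\ell\oplus\OO_\ell(-1)^{\oplus2}$ by \eqref{restriction}. Otherwise $G$ is a subsheaf of $\cals|_\ell$ of colength at most one. In either case $G$ has degree at least $-2$ and has no summand of positive degree.

If $\ell=\ell_2$, there is an exact sequence $N_\ell^\vee\to E|_\ell\to\ker(E_1|_\ell\to\OO_\ell)\to0$. So a map $E\to\OO_\ell(-3)$ factors through $\ker(G\to\OO_\ell)$. This bundle has degree at least $-2$ and no summand of positive degree. All its summands therefore have degree at least $-2$, and the map is zero. If $\ell=\ell_1\ne\ell_2$, then $E|_\ell$ modulo torsion has colength at most one in $G$. It contains $G(-1)=\OO_\ell(-1)\oplus\OO_\ell(-2)^{\oplus2}$, and again every map to $\OO_\ell(-3)$ is zero.
\end{proof}

\begin{proposition}
If $n\ge4$, then $\call(n)$ is singular.
\end{proposition}

\begin{proof}
Choose lines $\ell_1,\dots,\ell_{n-1}$ such that $\ell_2$ and $\ell_3$ meet $\ell_1$ at distinct points $p_2$ and $p_3$, and no other pair meets. Let $u_i\in U^*$ represent $\ell_i$. Choose $a,a'\in U=\Hom(\cals,\OO_X)$ with $a(u_1)=0$, $a'(u_1)\ne0$ and $a(u_i)\ne0$ for $i\ge2$. The map
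$$(a',a,\dots,a):\cals\longrightarrow T:=\OO_{\ell_1}\oplus\OO_{\ell_2}\oplus\dots\oplus\OO_{\ell_{n-1}}$$
is surjective, since $a$ and $a'$ are independent on the fibres of $\cals$ at $p_2$ and $p_3$. Let $E\in\call(n)$ be its kernel.

Let $\pi:\cals\to\OO_{\ell_1}(-1)$ be the quotient of $\cals|_{\ell_1}$ by $u_1$. It is nonzero on $E$, because $a'(u_1)\ne0$. At $p_2$ and $p_3$ the functionals $\pi$ and $a$ are proportional, since both kill $u_1$. Hence $\pi$ maps $E$ into $\OO_{\ell_1}(-1)(-p_2-p_3)\simeq\OO_{\ell_1}(-3)$. By Lemma \ref{obstruction} and \eqref{expected}, $\ext^1(E,E)>6n-6$.

On the other hand, moving the lines apart deforms $E$ to sheaves that are unobstructed by Lemma \ref{obstruction}. So $E$ lies on a component of dimension $6n-6$, and it is a singular point.
\end{proof}

\section{The moduli space $\calm_X(2;-1,3,0)$}\label{sec:moduli}

Let $\caln(c)\subset\calm(3,c)$ be the open subset of sheaves of homological dimension at most one. These are the sheaves $E$ for which $E^{\vee\vee}/E$ has no 0-dimensional subsheaf. For $E\in\calm(3,0)$, let $E'\subset E^{\vee\vee}$ be the preimage of the maximal 0-dimensional subsheaf of $E^{\vee\vee}/E$, and let $s(E)$ be the length of $E'/E$. Then $E'\in\caln(2s(E))$. The function $s$ is upper semicontinuous, being the length of $\inext^2(E,\OO_X)$.

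Put $\calc_s=\{E\in\calm(3,0)\mid s(E)=s\}$. Let $\calx\subset\calm(3,0)$ be the set of kernels of epimorphisms $F\to\OO_\ell(1)$, where $F\in\calm(2,2)$ and $\ell$ is a line.

\begin{theorem}\label{gieseker}
The space $\calm(3,0)$ is connected. It has exactly four irreducible components, the closures of $\call(3)$, $\calx$, $\calc_1$ and $\calc_2$, of dimensions $12$, $13$, $16$ and $20$ respectively.
\end{theorem}

Recall that a rank 2 reflexive sheaf has $c_3\ge0$, with equality only if it is locally free. We also use the following results on stable rank 2 sheaves with $c_1=-1$.
\begin{enumerate}
\item[(a)] The only reflexive one with $c_2\le1$ is $\cals$, and every locally free one with $c_2=2$ is an instanton \cite[Sections 5.1 and 6]{CJ}.
\item[(b)] If $c_2=2$, then $c_3\le2$. The sheaves in $\calm(2,2)$ are the cokernels $F_\Lambda$ of the maps $\OO_X(-2)\to\OO_X(-1)^{\oplus3}$ given by the equations of a line $\Lambda\subset\PP^4$, and $F_\Lambda$ is reflexive if $\Lambda\not\subset X$. See \cite[Section 6.1]{CJ} and \cite[Theorem 3.1]{TV}.
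\item[(c)] If $c_2=3$, then $c_3\le4$. The space $\calm(3,4)$ is a fine moduli space, irreducible of dimension 12. Each of its members is an extension of $\cali_{\ell,Y}(-1)$ by $\OO_X(-1)^{\oplus2}$, where $\ell$ is a line in a hyperplane section $Y$, and $Y$ is smooth for the general member \cite[Theorems 1, 4 and 3.1]{TV}.
\item[(d)] The locally free ones with $c_2=3$ form an irreducible family \cite{OS}.
\end{enumerate}
By (c), $\calm(3,0)=\caln(0)\sqcup\calc_1\sqcup\calc_2$ and $\caln(4)=\calm(3,4)$.

\subsection{Sheaves of homological dimension at most one}

\begin{proposition}\label{N0}
The set $\calx$ is irreducible of dimension 13, its general member lies in $\caln(0)$, and $\caln(0)\subset\overline{\call(3)}\cup\calx$.
\end{proposition}

\begin{proof}
A map $F_\Lambda\to\OO_\ell(1)$ is an element of the kernel of $H^0(\OO_\ell(2))^{\oplus3}\to H^0(\OO_\ell(3))$. So the triples $(\Lambda,\ell,\varphi)$, with $\varphi$ such a map, are cut out locally by 4 equations in a vector bundle of rank 9 over a smooth base of dimension 9. Every component of this set has dimension at least 14. The kernel has dimension $5$, $6$ or $9$, according to whether $\Lambda$ misses $\ell$, meets it in a point, or equals it. The three corresponding strata have dimensions $14$, $13$ and $12$, and the first is irreducible. So the set of triples is irreducible.

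For a general triple, $F_\Lambda$ is reflexive, $F_\Lambda|_\ell=\OO_\ell\oplus\OO_\ell(-1)$, and $\varphi$ is surjective. Its kernel lies in $\caln(0)$ and determines the triple up to scaling $\varphi$. This proves the first two claims.

Let $E\in\caln(0)$. If $E$ is reflexive, it is locally free, and it lies in $\overline{\call(3)}$ by (d). Otherwise put $F=E^{\vee\vee}$ and $T=F/E$. Then $T$ is pure of dimension one, and $c_3(F)=2\chi(T(-1))$ by \eqref{RR}.

If $c_2(F)=2$, then $T=\OO_\ell(k)$ and $c_3(F)=2k$, so $k\in\{0,1\}$ by (b). If $k=0$, then $F$ and $E$ are instantons by (a). If $k=1$, then $E\in\calx$.

If $c_2(F)=1$, then $F=\cals$, $T$ has degree 2 and $\chi(T(-1))=0$. If $H^0(T(-1))=0$, then $E$ is an instanton. Otherwise $T$ contains $\OO_D(1)$ for a Cohen--Macaulay curve $D$. If $D$ had degree 2, we would get $\chi(T(-1))\ge\chi(\OO_D)\ge1$. So $D$ is a line $\ell$, and $T$ is an extension of $\OO_{\ell'}(-k)$ by $\OO_\ell(k)$ for a line $\ell'$ and some $k\ge1$. Since $\cals$ maps onto $\OO_{\ell'}(-k)$, we have $k=1$. Then $\ker(\cals\to\OO_{\ell'}(-1))$ lies in $\calm(2,2)$, and $E\in\calx$.
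\end{proof}

We write $r_E(p)$ for the dimension of the fibre of a sheaf $E$ at a point $p$.

\begin{proposition}\label{N2}
The space $\caln(2)$ is irreducible of dimension 12. Every $E\in\caln(2)$ satisfies $r_E\le4$ on $X$, and the general one satisfies $r_E\le3$.
\end{proposition}

\begin{proof}
The space is not empty: it contains the kernel of an epimorphism $\cals\to\OO_\ell\oplus\OO_{\ell'}(-1)$, for disjoint lines $\ell,\ell'$. Let $E\in\caln(2)$. We first show that $H^0(E(1))\ne0$.

For a general hyperplane section $Y$, the sheaf $E|_Y$ is torsion free and $\mu$-semistable by Maruyama's theorem \cite{Ma}. As $\chi(E|_Y(1))=2$, the sheaf $E|_Y(1)$ has a section. Saturating it, we get
$$0\longrightarrow\cali_{Z'}(a,b)\longrightarrow E|_Y(1)\longrightarrow\cali_Z(1-a,1-b)\longrightarrow0,$$
with $a,b\ge0$ and $a+b\le1$. If $a=b=0$, then $Z'$ is empty and $Z$ has length 3. Otherwise $Z$ and $Z'$ have total length 2. In either case $H^1(E|_Y(t))=0$ for all $t\ge2$, and therefore $H^2(E(1))=0$. Since $\chi(E(1))=1$, there is a nonzero section. By stability it gives
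$$0\longrightarrow\OO_X(-1)\longrightarrow E\longrightarrow\cali_C\longrightarrow0,$$
where $C$ has degree 3 and $\chi(\OO_C)=2$. The curve $C$ is Cohen--Macaulay, because $E$ has homological dimension at most one.

We claim that $\OO_C$ contains an ideal isomorphic to $\OO_\ell$, for a line $\ell$. This is clear if $C$ is disconnected. Otherwise, as $h^0(\OO_C)\ge2$, there is a nonzero $\epsilon\in H^0(\OO_C)$ with $\epsilon^2=0$. The ideal $\epsilon\OO_C$ is pure, and it is a quotient of $\OO_C/\epsilon\OO_C$. So it has degree one and is isomorphic to some $\OO_\ell$.

The quotient $\OO_D=\OO_C/\OO_\ell$ has Hilbert polynomial $2t+1$, so $D$ is a conic, and $\cali_C$ is the kernel of an epimorphism $\cali_D\to\OO_\ell$. If $\ell$ meets $D$ and is not contained in it, then $\cali_D|_\ell$ modulo torsion has negative degree, and no such epimorphism exists. If $\ell\subset D$, then $\cali_D|_\ell=\OO_\ell(-1)^{\oplus2}$, and the curves $C$ depend on at most $3+2+3=8$ parameters. The curves with $\ell\cap D=\emptyset$ form an irreducible family of dimension 9.

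In all cases $\ext^1(\cali_C,\OO_X(-1))=h^1(\OO_C(-2))=4$. So $\caln(2)$ is the union of an irreducible set of dimension at most 12 and a set of dimension at most 11. All its components have dimension at least 12, which proves the first claim.

If $\cali_C$ needs $k$ generators at $p$, the Hilbert--Burch theorem gives $\cali_{C,p}\subset\mathfrak m_p^{k-1}$. Cutting with a general hyperplane through $p$, we get $\binom k2\le3$. So $k\le3$ and $r_E(p)\le4$. For general $E$ the curve $C$ is smooth, and $r_E(p)\le3$.
\end{proof}

\subsection{Description of $\calc_1$ and $\calc_2$}

\begin{proposition}\label{Cs}
For $s=1,2$, the set $\calc_s$ is irreducible of dimension $12+4s$.
\end{proposition}

\begin{proof}
By Proposition \ref{N2} and (c), the space $\caln:=\caln(2s)$ is irreducible of dimension 12. It carries a universal sheaf $\mathbf E$; for $s=1$ this holds because $\chi(E(-1))=1$. Taking kernels gives a bijective morphism onto $\calc_s$ from the relative Quot scheme $\Quot^s(\mathbf E)\to\caln$ of quotients of length $s$.

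Choose a resolution $0\to\calb_1\to\calb_0\to\mathbf E\to0$ by vector bundles of ranks $k$ and $k+2$. For $s\le2$, every quotient of length $s$ of a vector bundle is a limit of quotients supported at $s$ distinct points. So $\Quot^s(\calb_0)$ is irreducible of dimension $12+s(k+4)$. Inside it, $\Quot^s(\mathbf E)$ is the zero locus of a section of a bundle of rank $sk$. Hence all its components have dimension at least $12+4s$.

For $E'\in\caln$, the quotients supported at $s$ distinct points where $E'$ is locally free form an irreducible open subset of $\Quot^s(E')$ of dimension $4s$. Let $\Sigma(E')$ be its complement. It suffices to show that $\dim\Sigma(E')\le4s$ for all $E'$, with strict inequality for general $E'$. Indeed, these bounds imply that the union of the $\Sigma(E')$ has dimension less than $12+4s$, so that it contains no component.

The singular locus of $E'$ has dimension at most one. If $s=1$, then $\dim\Sigma(E')\le1+(\max r_{E'}-1)$, and Proposition \ref{N2} gives the claim.

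Let $s=2$. By (c), $r_{E'}\le3$ everywhere, except possibly at the vertex of $Y$ when $Y$ is a cone, where $r_{E'}\le4$. So the quotients in $\Sigma(E')$ supported at two points depend on at most $3+4=7$ parameters. Next consider quotients supported at one point $p$, and put $r=r_{E'}(p)$. Such a quotient is obtained by choosing first a quotient $E'\to\OO_p$, and then a quotient of length one of its kernel. The kernel has at most $r+2$ generators at $p$, so these choices depend on at most $(r-1)+(r+1)=2r$ parameters. Letting $p$ vary, we get at most $3+4$, $1+6$ and $0+8$ parameters for $r=2,3,4$ respectively. The last case does not occur for general $E'$.
\end{proof}

\subsection{Intersection of the components}

By Theorem \ref{main} and Propositions \ref{N0} and \ref{Cs}, the space $\calm(3,0)$ is the union of the four irreducible closed sets listed in Theorem \ref{gieseker}, and these have the stated dimensions. None of them lies in one of larger dimension. Indeed, $\call(3)$ is open, and the upper semicontinuous function $s$ takes the general values $0$, $1$, $2$ on $\calx$, $\calc_1$, $\calc_2$. So these four sets are the irreducible components. It remains to connect them.

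\begin{proposition}
The closure of $\call(3)$ meets $\calc_1$, and the closure of $\calx$ meets both $\calc_1$ and $\calc_2$.
\end{proposition}

\begin{proof}
Let $F\in\calm(2,2k)$ be reflexive, with $k\in\{0,1\}$, and let $\ell$ be a general line. By \eqref{monad} when $k=0$, and by (b) when $k=1$, we have $F|_\ell=\OO_\ell\oplus\OO_\ell(-1)$. For $1\le j\le k+1$, choose a map $\varphi_0:F\to\OO_\ell(k)$ whose image has colength $j$. Deform it to maps $\varphi_t$ that are surjective for $t\ne0$. Their kernels lie in $\call(3)$ if $k=0$, and in $\calx$ if $k=1$.

The flat limit $E_0$ of these kernels, taken in the Quot scheme of $F$, is a subsheaf of $\ker\varphi_0$ of colength $j$. It is stable, since $E_0^{\vee\vee}=F$. As $\ker\varphi_0$ has homological dimension one, $E_0\in\calc_j$.
\end{proof}

Thus $\calm(3,0)$ is connected, and Theorem \ref{gieseker} is proved.

\end{document}
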